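\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\newcommand{\cI}{\mathcal I}

\title{A short proof of averaging for Hamilton-Jacobi equations with large drift term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Kumagai's theorem that solutions of
planar Hamilton-Jacobi equations with a large Hamiltonian drift converge
uniformly to a solution of the averaged equations on a graph.
The local analysis of the flow at the saddle point is replaced by an
isoperimetric estimate, which gives compactness, and by a winding number, which
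gives the inequality needed at the node.
The proof also shows that the growth conditions at the saddle point can be
dropped from the theorem.

\textit{Key Words and Phrases.} Averaging, Hamilton-Jacobi equations, Large drift,
Isoperimetric inequality.

2020 \textit{Mathematics Subject Classification Numbers.} 35B40, 35F21, 49L25.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is about the limit, as $\ep \to 0+$, of viscosity solutions of the
Dirichlet problem
\begin{equation} \label{epHJ}
\begin{cases}
\lambda u^\ep - \dfrac{b \cdot Du^\ep}{\ep} + G(x, Du^\ep) = 0 & \text{ in } \Omega, \\
u^\ep = g^\ep & \text{ on } \pl \Omega.
\end{cases}
\tag{$\mathrm{HJ}^\ep$}
\end{equation}
Here $\lambda > 0$, the function $G(x,p)$ is convex and coercive in $p$, and
$b = (H_{x_2}, -H_{x_1})$ for a Hamiltonian $H : \R^2 \to \R$ with several wells
that meet at one saddle point. The domain $\Omega$ is bounded by level curves of $H$.

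The equation arises in the optimal control of $\dot X = \ep^{-1} b(X) + \alpha$,
where $\alpha$ is the control. For small $\ep$ the state runs quickly along the
orbits of
\begin{equation} \label{HS}
\dot X = b(X), \qquad X(0) = x, \tag{HS}
\end{equation}
so one expects a limit defined on the graph whose points are the components of
the level sets of $H$.

For random perturbations of \eqref{HS}, such a limit was found by Freidlin and
Wentzell \cite{FW}, and Ishii and Souganidis \cite{IS} gave a pde proof.
Kumagai proved convergence for \eqref{epHJ}, first when $H$ is quadratic near the
saddle point \cite{K1}, and then \cite[Theorem 2.5]{K2} for a possibly degenerate
saddle point, placed at the origin, near which
\begin{equation} \label{growth}
|D^2 H(x)| \leq C|x|^m \quad \text{ and } \quad |DH(x)| \geq C^{-1}|x|^n,
\qquad \text{ with } n < m+2.
\end{equation}
Ishii and Kumagai \cite{IK} weakened the convexity assumption, allowed boundary
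layers, and identified the limit as a maximal solution on the graph.
They keep \eqref{growth} and rely on the estimates of \cite{K2} at the node.
We do not treat their extensions here.

Our purpose is to give a simpler proof of \cite[Theorem 2.5]{K2}.
The earlier proofs work with half relaxed-limits, and their main task is to match
these limits at the node. They use estimates of the periods and lengths of the
orbits near the saddle point, of the averaged Hamiltonians near the node, and of
the travel times of controlled trajectories. We need none of these estimates, and
we do not assume \eqref{growth}. The proof rests on three observations.

First, on a region $U$ bounded by periodic orbits, the oscillation of $u^\ep$ is
at most $C|U|^{1/2} + O(\ep)$, whether or not $U$ contains the saddle point.
Hence subsequences converge uniformly, and their limits are automatically
continuous on the graph. The isoperimetric inequality was used to compensate for a
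strong divergence-free drift by Cardaliaguet, Nolen and Souganidis \cite{CNS} in
the homogenization of the $G$-equation; see also \cite{CS}. We use a stationary
form of their idea, integrating over level sets in the manner of Talenti \cite{T}.
The $O(\ep)$ bound along a single periodic orbit appears in \cite[Section 6]{IK}.

Second, a weighted time average, which is a classical device in ergodic theory,
gives an approximate corrector on every level set. So one application of Evans'
perturbed test function method \cite{E} covers both the edges and the node. This
replaces the long construction in \cite[Lemma 4.4]{K2}.

Third, $b$ has nonzero winding number along $\pl\Omega$, so for every constant
control the dynamics has a rest point near the origin. This gives the inequality
$\lambda v(0) + G(0,0) \leq 0$ for every limit $v$ directly.

The limit is then unique by convexity. The role of the last inequality, and the
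idea that a solution whose value at the node is too low must increase away from
the node, are due to Kumagai \cite[Lemmas 3.10 and 3.11]{K2}. We prove both in the
form in which we use them.

Section 2 contains the setting and the theorem. In Section 3 we establish the three
observations, and in Section 4 we deduce the theorem. Besides elementary facts on
viscosity solutions, for which see \cite{BCD}, the tools are the Arzel\`a-Ascoli
theorem, Sard's theorem, the coarea formula and Poincar\'e's index theorem.

\subsection*{Notation}

The Lebesgue measure of a subset $E$ of $\R$ or $\R^2$ is $|E|$. We set
$B_r = \{ x \in \R^2 \mid |x| < r \}$ and $\osc_E f = \sup_E f - \inf_E f$, and
$dl$ denotes arc length.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and Main result}

We keep the notation of \cite{K2} and its labels for the hypotheses.

\subsection{The Hamiltonian}

Fix $N \geq 3$, and put $\cI_0 = \{0, \ldots, N-1\}$ and
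$\cI_1 = \{1, \ldots, N-1\}$. Our hypotheses on $H$ are the following.

\begin{itemize}
\item[(H1)] $H \in C^2(\R^2)$, and $H(x) \to \infty$ as $|x| \to \infty$.
\item[(H2)] The critical points of $H$ are the origin, where $H(0) = 0$, and $N-1$
further points $z_1, \ldots, z_{N-1}$, which are local minimum points.
\end{itemize}

The flow $X(t,x)$ of \eqref{HS} preserves $H$, and so it is defined and of class
$C^1$ on $\R \times \R^2$. Its phase portrait is as follows.

\begin{itemize}
\item The set $\{H < 0\}$ has $N-1$ components $D_i \ni z_i$. The separatrix
$\Sigma = \{H = 0\}$ is the union of the curves $\pl D_i$, and each
$\pl D_i \setminus \{0\}$ is one orbit, which tends to $0$ as $t \to \pm\infty$.
\item The sets $\{H = h\}$, for $h > 0$, and $D_i \cap \{H = h\}$, for
$H(z_i) < h < 0$, are periodic orbits.
\end{itemize}

This picture is part of the setting of \cite{K2}. We recall why it needs only (H1)
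and (H2). By Poincar\'e's index theorem, the winding number of $b$ along a periodic
orbit, traversed counterclockwise, is $1$, and it is the sum of the indices of the
zeros inside. Every component of a regular level set of $H$ is a periodic orbit. A
high level set is a single orbit around all critical points, and a local extremum
has index $1$, so the origin has index $2 - N < 0$. Thus a periodic orbit encloses
either one minimum point or all critical points. Moreover $H$ has no local maximum,
so a Jordan curve on which $H = h$ bounds a component of $\{H < h\}$. It follows
that $\{H \leq h\}$ is a disc for $h > 0$ and that each component of $\{H < 0\}$
contains exactly one critical point. The intersection $\{H \leq 0\}$ of these discs
is connected, so $\Sigma$ contains no minimum point and no periodic orbit. Each
component of the curve $\Sigma \setminus \{0\}$ therefore has both ends at the
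origin and encloses one $D_i$.

\subsection{The domain}

Fix $h_0 > 0$ and $h_i \in (H(z_i), 0)$ for $i \in \cI_1$, and define
\begin{gather*}
J_0 = (0, h_0), \qquad \Omega_0 = \{ 0 < H < h_0 \}, \\
J_i = (h_i, 0), \qquad \Omega_i = D_i \cap \{ H > h_i \} \quad \text{ for } i \in \cI_1, \\
\Omega = \Sigma \cup \bigcup_{i \in \cI_0} \Omega_i, \qquad
c_i(h) = \ol\Omega_i \cap \{ H = h \} \quad \text{ for } h \in \bar J_i, \ i \in \cI_0.
\end{gather*}
The boundary of $\Omega$ consists of the $N$ periodic orbits
$\pl_i\Omega = c_i(h_i)$, and the origin is the only zero of $b$ in $\ol\Omega$.
For $h \in J_i \cup \{h_i\}$, let $T_i(h)$ be the minimal period of $c_i(h)$. By
the implicit function theorem, $T_i$ is continuous.

By a \emph{loop} we mean either $\Sigma$ or one of the periodic orbits $c_i(h)$,
$h \neq 0$. The loops form a partition of $\ol\Omega$ into sets of area zero.

\subsection{The Hamilton-Jacobi equation}

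We assume:
\begin{itemize}
\item[(G1)] $G$ is continuous on $\ol\Omega \times \R^2$.
\item[(G3)] $G(x, \cdot)$ is convex for every $x \in \ol\Omega$.
\item[(G4)] $\min_{x \in \ol\Omega} G(x,p) \to \infty$ as $|p| \to \infty$.
\item[(B)] For each $i \in \cI_0$, $g^\ep$ converges uniformly on $\pl_i\Omega$,
as $\ep \to 0+$, to a constant $d_i$.
\end{itemize}
Choose $R$ so that $G(x,p) \geq G(x,0) + 1$ whenever $|p| = R$. Convexity gives
$G(x,p) \geq G(x,0) + |p|/R$ for $|p| \geq R$. Hence there are $\nu, M > 0$ with
\begin{equation} \label{coercive}
G(x,p) \geq \nu |p| - M \quad \text{ on } \ol\Omega \times \R^2.
\end{equation}

\subsection{Main result}

For $i \in \cI_0$, $h \in J_i$ and $q \in \R$, the averaged Hamiltonian is
\begin{equation*}
\ol G_i(h,q) = \frac{1}{T_i(h)} \int_0^{T_i(h)} G\bigl(X(t,x), qDH(X(t,x))\bigr) \, dt,
\end{equation*}
where $x$ is any point of $c_i(h)$.

\begin{thm} \label{main}
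Assume {\rm (H1), (H2), (G1), (G3), (G4)} and {\rm (B)}. For each small $\ep > 0$,
let $u^\ep \in C(\ol\Omega)$ be a viscosity solution of \eqref{epHJ}, the boundary
condition being satisfied pointwise. Then there are viscosity solutions
$u_i \in C(\bar J_i)$, $i \in \cI_0$, of
\begin{equation} \label{limHJ}
\lambda u + \ol G_i(h, u') = 0 \quad \text{ in } J_i \tag{$\mathrm{HJ}_i$}
\end{equation}
such that $u_i(h_i) = d_i$, $u_0(0) = u_1(0) = \cdots = u_{N-1}(0)$, and
\begin{equation*}
u^\ep \to u_i \circ H \quad \text{ uniformly on } \ol\Omega_i \text{ as } \ep \to 0+.
\end{equation*}
In particular, $u^\ep$ converges uniformly on $\ol\Omega$.
\end{thm}

This contains \cite[Theorem 2.5]{K2}, which has the same conclusion under more
hypotheses. There, (H3) and (H4) are the conditions \eqref{growth}. Conditions (G2)
and (G5) serve to provide the continuous solution $u^\ep$ for each fixed $\ep$,
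whereas Theorem \ref{main} applies to continuous solutions however they are
obtained. Finally, (G6) says that both half relaxed-limits of $u^\ep$ equal $d_i$
on $\pl_i\Omega$, and this implies (B) because $\pl_i\Omega$ is compact.

The theorem also covers infinitely flat saddle points. For instance, if $H$
satisfies (H1) and (H2), then so does $x \mapsto H(e^{-1/|x|^2}x)$, which violates
\eqref{growth}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limiting problem}

From now on the hypotheses of Theorem \ref{main} are in force. We have
$\lambda u^\ep(x) + G(x,0) \leq 0$ at an interior maximum point $x$ of $u^\ep$, and
the reverse inequality at an interior minimum point. Together with (B), this bounds
$u^\ep$ uniformly for small $\ep$. By \eqref{coercive}, there is thus a constant
$K > 0$, independent of $\ep$, such that
\begin{equation} \label{eikonal}
\nu |Du^\ep| - \ep^{-1} b \cdot Du^\ep \leq K \quad \text{ in } \Omega
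\end{equation}
in the viscosity sense.

\subsection{The oscillation of the solutions}

A \emph{band} is a set of one of the two forms
\begin{align*}
&\Omega_i \cap \{ r < H < r' \}, \quad \text{ with } r < r' \text{ in } J_i \cup \{h_i\}, \\
&\{ |H| < \delta \}, \quad \text{ with } 0 < \delta < \min_i |h_i|.
\end{align*}
A band $U$ is open and connected, and each component of $\R^2 \setminus U$ is
bounded by a single periodic orbit. Let $T(U)$ be the sum of the periods of these
orbits.

\begin{lem} \label{osc}
For every band $U$,
\begin{equation*}
\osc_{\ol U} u^\ep \leq \frac{6K}{\nu} \, |U|^{1/2} + \ep K \, T(U).
\end{equation*}
\end{lem}

\begin{proof}
Fix $\ep$ and write $u = u^\ep$. Since $u$ and the $T_i$ are continuous, we may
assume that $\ol U \subset \Omega$.

\emph{Step 1: smoothing.} We show that $u$ is a uniform limit on $\ol U$ of
functions $w \in C^\infty(\R^2)$ satisfying
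\begin{equation} \label{smooth}
\frac{\nu}{2} |Dw| - \ep^{-1} b \cdot Dw \leq K \quad \text{ on } \ol U.
\end{equation}
The sup-convolution
$u_\kappa(x) = \max_{y \in \ol\Omega} \{ u(y) - |x-y|^2/(2\kappa) \}$ is locally
Lipschitz and tends to $u$ uniformly on $\ol\Omega$ as $\kappa \to 0+$. Let
$z \in \ol U$, let $x$ be a point of differentiability of $u_\kappa$ with
$|x - z| \leq \kappa$, and let $y$ attain the maximum. Then
$|y - z| = O(\sqrt\kappa)$, uniformly in $x$ and $z$. So, for small $\kappa$, we
have $y \in \Omega$ and $|b(y) - b(z)| \leq \ep\nu/2$. Applying \eqref{eikonal} at
$y$, with $p = (y-x)/\kappa = Du_\kappa(x)$, we get
\begin{equation*}
\frac{\nu}{2} |p| - \ep^{-1} b(z) \cdot p \leq \nu |p| - \ep^{-1} b(y) \cdot p \leq K.
\end{equation*}
The left side is convex in $p$. By Jensen's inequality, the mollification $w$ of
$u_\kappa$ at scale $\kappa$ satisfies \eqref{smooth}. It is now enough to bound the
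length of the interval $w(\ol U)$.

\emph{Step 2: the values taken on $\pl U$.} By \eqref{smooth},
$\frac{d}{dt} w(X(t,x)) \geq -\ep K$ for $x \in \pl U$. On a periodic orbit, any
point is reached from any other within one period. Hence
\begin{equation} \label{bdry}
|w(\pl U)| \leq \ep K \, T(U).
\end{equation}

\emph{Step 3: the other values.} Let $E$ be the open set of regular values of
$w|_{\ol U}$ in $w(\ol U) \setminus w(\pl U)$, and put
$\mu(s) = |U \cap \{w < s\}|$ for $s \in \R$. For $s \in E$, the set
$\gamma_s = U \cap \{w = s\}$ is a finite union of smooth closed curves, of total
length $\ell(s) > 0$. On these curves $b \cdot Dw/|Dw|$ is the tangential derivative
of $H$, so its integral is zero. Dividing \eqref{smooth} by $|Dw|$, integrating, and
using the coarea formula, we obtain
\begin{equation} \label{coarea}
\frac{\nu}{2} \, \ell(s) \leq K \int_{\gamma_s} \frac{dl}{|Dw|} = K \mu'(s).
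\end{equation}

The sign of $w - s$ is constant on each orbit in $\pl U$, so it extends from
$\ol U \setminus \gamma_s$ to a locally constant function on
$\R^2 \setminus \gamma_s$. Thus one of the sets $U \cap \{w < s\}$ and
$U \cap \{w > s\}$ misses the unbounded component of $\R^2 \setminus \gamma_s$.
Every line through a point of that set meets $\gamma_s$, so the set lies in the
product of the two coordinate projections of $\gamma_s$. This gives the
isoperimetric inequality
\begin{equation} \label{isop}
\min \{ \mu(s), |U| - \mu(s) \} \leq \ell(s)^2.
\end{equation}

Put $\Phi(a) = \int_0^a \min\{t, |U| - t\}^{-1/2} \, dt$ for $0 \leq a \leq |U|$.
The function $\Phi \circ \mu$ is nondecreasing on $\R$, and by \eqref{coarea} and
\eqref{isop} its derivative is at least $\nu/(2K)$ on $E$. Therefore
\begin{equation*}
\frac{\nu}{2K} \, |E| \leq \Phi(|U|) = (8|U|)^{1/2} \leq 3|U|^{1/2}.
\end{equation*}
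By Sard's theorem, $|w(\ol U)| = |E| + |w(\pl U)|$, and \eqref{bdry} finishes the
proof.
\end{proof}

\subsection{Mean values and the Hamiltonians $\ol G_i$}

Let $f$ be a continuous function on a loop $c$. We define $\langle f \rangle_c$ to
be the time average of $f$ over one period if $c$ is a periodic orbit, and to be
$f(0)$ if $c = \Sigma$.

\begin{lem} \label{corrector}
For every loop $c$, $f \in C(c)$ and $\eta > 0$, there is $\psi \in C^1(\R^2)$ with
\begin{equation*}
\bigl| f - b \cdot D\psi - \langle f \rangle_c \bigr| < \eta \quad \text{ on } c.
\end{equation*}
\end{lem}

\begin{proof}
By uniform approximation we may assume that $f \in C^1(\R^2)$. For $\tau > 0$, set
\begin{equation*}
\psi(x) = -\int_0^\tau \Bigl( 1 - \frac{t}{\tau} \Bigr) f(X(t,x)) \, dt.
\end{equation*}
Differentiating along the flow and integrating by parts, we find
\begin{equation*}
f(x) - b(x) \cdot D\psi(x) = \frac{1}{\tau} \int_0^\tau f(X(t,x)) \, dt.
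\end{equation*}
As $\tau \to \infty$, the right side tends to $\langle f \rangle_c$ uniformly on
$c$. This is clear for a periodic orbit. It holds for $\Sigma$ because $\Sigma$
consists of finitely many orbits, each of which spends a finite total time outside
any given $B_r$.
\end{proof}

Take $c = \Sigma$ and $f = G(\cdot, 0)$ in this lemma. The inequality persists on
$c_i(h)$ for small $|h| > 0$, and $b \cdot D\psi$ has mean zero there. Hence
\begin{equation} \label{G0}
\lim_{J_i \ni h \to 0} \ol G_i(h, 0) = G(0,0).
\end{equation}

By its definition, $\ol G_i$ is continuous on $J_i \times \R$, is convex in $q$, and
satisfies
\begin{equation} \label{loccoer}
\ol G_i(h,q) \geq \nu |q| \min_{c_i(h)} |DH| - M.
\end{equation}
Continuous viscosity solutions of \eqref{limHJ} are therefore locally Lipschitz in
$J_i$ and satisfy the equation almost everywhere. We also recall the usual
comparison principle.

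\begin{lem} \label{comparison}
Let $u, \tilde u \in C(\bar J_i)$ be viscosity solutions of \eqref{limHJ}, and let
$I \subset \bar J_i$ be a compact interval. If $\max_I (u - \tilde u) > 0$, then this
maximum is attained at an endpoint of $I$.
\end{lem}

\begin{proof}
Suppose not, and let $(h, h')$ maximize
$u(h) - \tilde u(h') - |h - h'|^2/(2\kappa)$ on $I \times I$. Along a sequence
$\kappa \to 0+$, both $h$ and $h'$ tend to a maximum point $\hat h$ of
$u - \tilde u$, which is interior to $I$. With $q = (h - h')/\kappa$, we eventually
have
\begin{equation*}
\lambda u(h) + \ol G_i(h, q) \leq 0 \leq \lambda \tilde u(h') + \ol G_i(h', q).
\end{equation*}
By \eqref{loccoer}, $q$ stays bounded. In the limit we get
$u(\hat h) \leq \tilde u(\hat h)$, a contradiction.
\end{proof}

\subsection{Properties of the limit functions}

We call $v \in C(\ol\Omega)$ a \emph{limit function} if $u^{\ep_k} \to v$ uniformly
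on $\ol\Omega$ for some sequence $\ep_k \to 0+$.

\begin{lem} \label{compact}
Every sequence $\ep_k \to 0+$ has a subsequence along which $u^{\ep_k}$ converges
uniformly on $\ol\Omega$. Every limit function $v$ has the form $v = u_i \circ H$ on
$\ol\Omega_i$, $i \in \cI_0$, where
\begin{equation*}
u_i \in C(\bar J_i), \qquad u_i(h_i) = d_i, \qquad u_i(0) = v(0).
\end{equation*}
\end{lem}

\begin{proof}
Let $c$ be a loop and $\eta > 0$. Since $|c| = 0$, there is a band $U$ such that
$\ol U$ is a neighborhood of $c$ relative to $\ol\Omega$ and
$6K|U|^{1/2}/\nu < \eta$. By Lemma \ref{osc}, $\osc_{\ol U} u^{\ep_k} < \eta$ for
all but finitely many $k$. As each $u^{\ep_k}$ is continuous, the sequence is
equicontinuous at every point of $\ol\Omega$, and the Arzel\`a-Ascoli theorem
applies. The same estimate shows that limit functions are constant on every loop,
including $\Sigma$. The boundary values are given by (B).
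\end{proof}

\begin{lem} \label{test}
Let $v$ be a limit function, and let $u_i$ be as in Lemma \ref{compact}.
\begin{itemize}
\item[\rm (i)] Each $u_i$ is a viscosity solution of \eqref{limHJ}.
\item[\rm (ii)] If $v > v(0)$ on $\{ 0 < |H| < \delta \}$ for some small
$\delta > 0$, then $\lambda v(0) + G(0,0) \geq 0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $c \subset \Omega$ be a loop, and let $\phi$ be a $C^1$ function near $c$ with
$b \cdot D\phi = 0$. Suppose that $c$ is the set of minimum points of $v - \phi$ in
a compact neighborhood $W \subset \Omega$ of $c$. We claim that
\begin{equation} \label{super}
\lambda v + \langle G(\cdot, D\phi) \rangle_c \geq 0 \quad \text{ on } c.
\end{equation}
Given $\eta > 0$, take $\psi$ from Lemma \ref{corrector} with $f = G(\cdot, D\phi)$.
Let $u^{\ep_k} \to v$ uniformly, and let $x_k$ minimize
$u^{\ep_k} - \phi - \ep_k \psi$ on $W$. Along a subsequence, $x_k \to x \in c$, and
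for large $k$,
\begin{equation*}
\lambda u^{\ep_k}(x_k) - b(x_k) \cdot D\psi(x_k)
+ G\bigl(x_k, D\phi(x_k) + \ep_k D\psi(x_k)\bigr) \geq 0.
\end{equation*}
In the limit,
$0 \leq \lambda v(x) - b(x) \cdot D\psi(x) + f(x)
< \lambda v(x) + \langle f \rangle_c + \eta$.
Since $v$ is constant on $c$, this proves \eqref{super}. With maxima in place of
minima, the same argument gives the reverse inequality.

For (i), let $\varphi \in C^1(J_i)$ be such that $u_i - \varphi$ has a strict local
extremum at $h \in J_i$, and take $c = c_i(h)$ and $\phi = \varphi \circ H$. Then
$\langle G(\cdot, D\phi) \rangle_c = \ol G_i(h, \varphi'(h))$.
For (ii), take $c = \Sigma$ and $\phi = 0$.
\end{proof}

\begin{lem} \label{node}
Every limit function $v$ satisfies $\lambda v(0) + G(0,0) \leq 0$.
\end{lem}

\begin{proof}
Let $u^{\ep_k} \to v$ uniformly. Fix $\theta \in (0,1)$ and a subgradient $\xi$ of
$G(0, \cdot)$ at $p = 0$. By \eqref{coercive},
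\begin{equation} \label{tilt}
F(p) := G(0,p) - \theta \xi \cdot p \geq \theta G(0,0) + (1 - \theta)(\nu |p| - M).
\end{equation}

The boundary of $\Omega$ consists of one outer and $N-1$ inner periodic orbits, so
the winding number of $b$ along $\pl\Omega$ is $1 - (N-1) \neq 0$. For large $k$,
the field $b - \ep_k \theta \xi$ has the same winding number, and so it vanishes at
some $x_k \in \Omega$. Let $y_k$ maximize $u^{\ep_k}(y) - j|y - x_k|^2$ on
$\ol\Omega$, where $j = j(k)$ is so large that $y_k \in \Omega$ and
$|b(y_k)/\ep_k - \theta\xi| < 1/k$. Then $b(y_k) \to 0$, and hence $y_k \to 0$. The
subsolution inequality at $y_k$ gives
\begin{equation*}
\lambda u^{\ep_k}(y_k) + \inf_{\R^2} F_k \leq 0, \quad \text{ where }
F_k(p) = G(y_k, p) - \ep_k^{-1} b(y_k) \cdot p.
\end{equation*}
The convex functions $F_k$ converge locally uniformly to $F$. By \eqref{tilt},
$F > F(0)$ on some circle $\pl B_R$, so $F_k$ attains its infimum in $B_R$ for large
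$k$. Thus $\inf F_k \to \min F$, and \eqref{tilt} yields
\begin{equation*}
\lambda v(0) + \theta G(0,0) - (1 - \theta) M \leq 0.
\end{equation*}
Now let $\theta \to 1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}

By Lemma \ref{compact} and Lemma \ref{test}(i), it remains to show that there is
only one limit function. Let $v$ and $\tilde v$ be two of them, with
$v = u_i \circ H$ and $\tilde v = \tilde u_i \circ H$ on $\ol\Omega_i$. If
$v(0) = \tilde v(0)$, then $u_i$ and $\tilde u_i$ agree at both ends of $J_i$, and
Lemma \ref{comparison} gives $v = \tilde v$.

Suppose then that $\tilde v(0) < v(0)$. Lemma \ref{node}, applied to $v$, gives
\begin{equation} \label{strict}
\lambda \tilde v(0) + G(0,0) < 0.
\end{equation}
By \eqref{G0} and continuity, there is $\delta \in (0, \min_i |h_i|)$ such that, for
all $i \in \cI_0$ and all $h \in J_i$ with $|h| < \delta$,
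\begin{equation} \label{near}
\tilde u_i(h) < u_i(h) \quad \text{ and } \quad
\lambda \tilde u_i(h) + \ol G_i(h, 0) < 0.
\end{equation}

Consider the edge $J_0$. Since $u_0 - \tilde u_0$ vanishes at $h_0$, Lemma
\ref{comparison} on the intervals $[a, h_0]$, $0 < a < \delta$, shows that
$u_0 - \tilde u_0$ is nonincreasing on $(0, \delta)$. So, for almost every
$h \in (0, \delta)$, both functions satisfy the equation at $h$, and
$\tilde u_0'(h) \geq u_0'(h)$. For such $h$, the convex function
\begin{equation*}
q \mapsto \lambda \tilde u_0(h) + \ol G_0(h, q)
\end{equation*}
vanishes at $q = \tilde u_0'(h)$, and by \eqref{near} it is negative at $q = 0$ and
at $q = u_0'(h)$. Hence $\tilde u_0'(h)$ does not lie between $u_0'(h)$ and $0$,
which forces $\tilde u_0'(h) > 0$. As $\tilde u_0$ is locally Lipschitz in $J_0$ and
continuous at $0$, we conclude that $\tilde u_0 > \tilde v(0)$ on $(0, \delta)$.

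After the change of variable $h \mapsto -h$, the same argument gives
$\tilde u_i > \tilde v(0)$ on $(-\delta, 0)$ for $i \in \cI_1$. Lemma \ref{test}(ii)
now yields $\lambda \tilde v(0) + G(0,0) \geq 0$, which contradicts \eqref{strict}.
The theorem is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
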